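\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ao}{\operatorname{ao}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[A universal law for regions]{A universal law for the regions in
deformations of the braid arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite set of real numbers with a nonzero element, and let
$r_n$ be the number of regions of the arrangement $x_i-x_j\in S$,
$1\leq i<j\leq n$. We prove that a law of the form
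$r_n\sim Cn^{-3/2}\rho^{-n}n!$ holds if and only if the elements of $S$
are commensurable. In particular it holds for every set of integers, with
no assumption of transitivity or symmetry. For these sets we also find the
limiting proportion of the bounded regions and of the regions of each
level. Finally we show that the rescaled gains of a random region converge
to the heights of a Brownian excursion, for every such $S$. The main tool
is a triangle inequality which follows from the positivity of the Mayer
series of an associated lattice gas.
\end{abstract}
\maketitle

\section*{Introduction}

The Shi, Catalan, semiorder and Linial arrangements all consist of the
hyperplanes $x_i-x_j=s$, where $i<j$ and $s$ ranges over a fixed finite
set $S$. Counting the regions for a given $S$ is the central enumerative
problem about deformations of the braid arrangement. Postnikov and
Stanley~\cite{PS} solved it for the truncated affine arrangements by
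finding a functional equation for the generating function.
Bernardi~\cite{Bernardi} extended this to all \emph{transitive} sets of
integers, for which the regions correspond to trees obeying local rules.
In these cases the growth of the number of regions may be read off the
equation.

Much less is known for the remaining sets, such as $\{1,4\}$ or
$\{1,\sqrt2\}$. For integers, Bernardi~\cite{Bernardi} gave a general
formula with alternating signs, and its cancellations were studied by
Bisain and Hanson~\cite{BH} and by Goregaokar and Lin~\cite{GL}.
Hetyei~\cite{Hetyei} labeled the regions of an arbitrary deformation with
weighted digraphs whose cycles have negative weight. He also introduced a
\emph{gain function}, and asked whether a variant of it could take over
the role of parking functions in greater generality. These descriptions
do not reveal how fast the number of regions grows, or what a typical
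region looks like.

We answer both questions for all sets of integers. For every finite
$S\subset\mathbb Z$ with a nonzero element, the number of regions is
\[
r_n=C\,n^{-3/2}\rho^{-n}\,n!\,(1+O(1/n))
\]
with positive constants $C$ and $\rho$ (Theorem~\ref{thm:main}). The
proportion of bounded regions tends to $R(\rho)^{-2}$, where $R$ is the
exponential generating function of the numbers $r_n$. This is the exact
range of the law: it fails as soon as two elements of $S$ have an
irrational ratio (Corollary~\ref{cor:iff}). Furthermore, the gains of a
uniformly random region have order $\sqrt n$, and after rescaling they are
distributed in the limit as the heights of a Brownian excursion
(Theorem~\ref{thm:shape}). The same limit is known to govern parking
functions~\cite{CM}.

We work with a lattice gas at negative activity. Mayer's theory was
applied to these arrangements by Bernardi~\cite{Bernardi}, and height
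functions similar to our gain vectors appear in~\cite{CFV,FZ}. The link
between acyclic orientations and repulsive gases is
classical~\cite{CF,SS}. A square root singularity is what the
universality hypothesis of Lai and Fisher~\cite{LF} predicts in dimension
one. The difficulty in proving it is that the transfer operator has
entries of both signs, so the Perron--Frobenius theorem does not apply,
and any number of eigenvalues might collide at the singularity. We show
that exactly two do. The reason is a triangle inequality
(Proposition~\ref{prop:triangle}), which holds in every dimension and
also handles the incommensurable case.

Section~\ref{sec:prelim} collects the results we quote. In
Section~\ref{sec:gas} we attach a gain vector to each region and express
the resulting generating function in terms of the gas.
Section~\ref{sec:triangle} contains the triangle inequality.
Section~\ref{sec:integral} is devoted to the transfer operator and to the
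number of regions, and Section~\ref{sec:shape} to the Brownian limit. We
do not obtain closed forms for $C$ and $\rho$, nor the exact exponent in
the incommensurable case. We end with a conjecture on the latter.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Some classical results}

Let $\ao(G)$ be the number of acyclic orientations of a graph $G$ on the
vertex set $V$, and let $\ao_B(G)$ count those whose sinks all belong to
$B\subseteq V$. Inclusion-exclusion gives
\begin{equation}
\label{eq:sinks}
\ao_B(G)=\sum_{I\subseteq V\setminus B,\ I\text{ independent}}
(-1)^{|I|}\ao(G-I).
\end{equation}
By a theorem of Greene and Zaslavsky~\cite{GZ}, the number
$\varphi(G)=\ao_{\{v\}}(G)$ does not depend on $v$. It equals
$(-1)^{|V|-1}\sum_A(-1)^{|A|}$, where $A$ ranges over the edge sets of
the connected spanning subgraphs. This is the value of the Tutte
polynomial at $(1,0)$ when $G$ is connected, and zero otherwise. Hence
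$\varphi(G)$ is at most the number of spanning trees.

Given $\rho>0$, we call a function \emph{admissible} if it is analytic at
every point $t\neq\rho$ of the disk $|t|\leq\rho$, and near $\rho$ it is
a meromorphic function of $\delta=\sqrt{1-t/\rho}$. We use the following
case of singularity analysis~\cite[Chapter VI]{FS}.

\begin{theorem}
\label{thm:transfer}
Let $f$ be admissible. If $f=f(\rho)-c\delta+O(\delta^2)$ with $c\neq0$,
then
\[
[t^n]f=\frac{c}{2\sqrt\pi}\,n^{-3/2}\rho^{-n}(1+O(1/n)).
\]
If $\delta^kf\to c$ as $t\uparrow\rho$, for an integer $k\geq1$, then
$[t^n]f=(c/\Gamma(k/2)+o(1))\,n^{k/2-1}\rho^{-n}$.
\end{theorem}

We also use Pringsheim's theorem: a power series with nonnegative
coefficients is singular at its radius of convergence.

From operator theory we need the following facts~\cite{Kato}. The nonzero
spectrum of a compact operator consists of isolated eigenvalues of finite
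algebraic multiplicity. In an analytic family of compact operators $D$,
the Riesz projection of a finite group of nonzero eigenvalues is locally
analytic, and so is a simple nonzero eigenvalue. If $1-D$ is invertible
at one point of a connected parameter domain, then $(1-D)^{-1}$ is
meromorphic.

\subsection{Deformations with a common set of offsets}

Throughout the paper $S\subset\mathbb R$ is finite and has a nonzero
element. It generates an additive group $\langle S\rangle\cong\mathbb Z^d$,
and we call $d\geq1$ the \emph{rank} of $S$. Thus $d=1$ means that the
elements of $S$ are commensurable. The arrangement $\mathcal A_n^S$ in
$\mathbb R^n$ consists of the hyperplanes
\[
x_i-x_j=s,\qquad 1\leq i<j\leq n,\quad s\in S.
\]
It has $r_n$ regions, and we set $R(t)=\sum_{n\geq0}r_nt^n/n!$. A region
is \emph{bounded} if its intersection with $x_1+\cdots+x_n=0$ is bounded.

The \emph{weighted digraph} of a region~\cite[Section 2]{Hetyei} has an
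edge $i\to j$ of weight $w(i,j)$ when $x_i-x_j>w(i,j)$ is the strongest
lower bound on $x_i-x_j$ in the region that is given by a hyperplane of
the arrangement. All its directed cycles have negative weight. The
\emph{level} of the region is the number of strong components; see
\cite{CFLW} for the geometric meaning. The bounded regions are those of
level one, and the regions of level $k$ have the exponential generating
function
\begin{equation}
\label{eq:level}
(1-1/R(t))^k,
\end{equation}
by \cite[Theorem 1.2]{Stanley} and \cite[Section 2]{Hetyei}.

\section{Gain vectors and a lattice gas}
\label{sec:gas}

The gain function of~\cite{Hetyei} is defined when the arrangement
contains the braid arrangement. The following variant needs no such
assumption.

\begin{definition}
The \emph{gain vector} of a region is $g=(g_1,\ldots,g_n)$, where $g_i$
is the largest weight of a directed path starting at $i$. The path with no
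edges is allowed, so $g_i\geq0$.
\end{definition}

For $g\in\mathbb R^n$, let $G_g$ be the graph joining $i<j$ when
$g_i-g_j\in S$.

\begin{lemma}
\label{lem:gain}
For $g\in\mathbb R_{\geq0}^n$, the number of regions with gain vector $g$
is $\ao_B(G_g)$, where $B=\{i:g_i=0\}$.
\end{lemma}
\begin{proof}
Since cycles have negative weight, the gain vector of a region satisfies
$g_i\geq w(i,j)+g_j$ along every edge. Hence it lies in the closure of the
region. The regions whose closure contains a given point $g$ correspond to
the regions of the graphical arrangement of $G_g$, that is, to the acyclic
orientations of $G_g$. The orientation consists of the edges $i\to j$ of
the weighted digraph with $w(i,j)=g_i-g_j$.

In such a region, a path from $i$ to $j$ has weight at most
$g_i-g_j\leq g_i$. Its weight is $g_i$ exactly when it follows the
orientation and $g_j=0$. So $g$ is the gain vector if and only if $B$ can
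be reached from every vertex in the orientation. This means that all sinks
belong to $B$.
\end{proof}

\begin{definition}
A \emph{gas of dimension $d$} consists of a finite measure space $X$ and a
measurable symmetric relation on $\Omega=\mathbb Z^d\times X$, called
\emph{conflict}. The relation must be invariant under translations, and
the distance between the \emph{sites} $\{p\}\times X$ of two conflicting
points must be bounded.

A partition of $X$ into finitely many sets of positive measure divides
each site into \emph{cells}. Two distinct cells are \emph{adjacent} if
every point of one conflicts with every point of the other. The gas is
\emph{irreducible} if, for some partition, the graph of cells is connected.
\end{definition}

A tuple $\omega\in\Omega^n$ has a conflict graph $G_\omega$ on
$\{1,\ldots,n\}$. We call $\omega$ \emph{free} if $G_\omega$ has no edges,
and a \emph{cluster} of \emph{size} $n$ if $G_\omega$ is connected. For a
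bounded function $z$ on $\Omega$, supported on finitely many sites, put
$z^\omega=\prod_iz(\omega_i)$ and
\[
Z(z)=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{\omega\in\Omega^n\text{ free}}
z^\omega\,d\omega .
\]
The indicator of freeness is the sum of $(-1)^{|A|}$ over all edge sets $A$
of $G_\omega$. The exponential formula therefore gives Mayer's identity of
formal series
\begin{equation}
\label{eq:mayer}
-\log Z(z)=\sum_{n\geq1}\frac1{n!}\int_{\Omega^n}
\varphi(G_\omega)z^\omega\,d\omega .
\end{equation}
For $t>0$, let $\nu_t$ be the measure on clusters which equals
$t^n\varphi(G_\omega)\,d\omega/n!$ on $\Omega^n$. Let $\ell(t)$ be the
$\nu_t$-mass of the clusters modulo translation, for instance of those
whose lexicographically least site is $0$. It is a power series with
nonnegative coefficients.

The \emph{gas of $S$} has $\Omega=\langle S\rangle\times[0,1]$. Two points
$(p,u)$ and $(p',u')$ with $u<u'$ conflict when $p-p'\in S$.

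\begin{proposition}
\label{prop:gas}
The gas of $S$ is irreducible, and $R(t)=e^{\ell(t)}$. More precisely, let
$z=(z_p)$ be finitely supported on the nonnegative elements of
$\langle S\rangle$, and let $z'$ be obtained by replacing $z_0$ with $0$.
Then
\begin{equation}
\label{eq:Rz}
R(z):=\sum_{n\geq0}\frac1{n!}\sum_{\text{regions of }\mathcal A_n^S}\
\prod_{i=1}^nz_{g_i}=\frac{Z(z')}{Z(z)}.
\end{equation}
\end{proposition}
\begin{proof}
Cut $[0,1]$ into three intervals, and write $(p,1),(p,2),(p,3)$ for the
cells at $p$, in increasing order. For $0\neq s\in S$ and $i<j$, the cell
$(p,i)$ is adjacent to $(p-s,j)$. The path
$(p,1),(p-s,3),(p,2),(p+s,1),(p,3)$ shows that the gas is irreducible.

Put $A(z)=\sum_n\frac1{n!}\int\ao(G_\omega)z^\omega d\omega$.
Integrating~\eqref{eq:sinks} with $B=\emptyset$ gives $Z(z)A(z)=1$. When
$B$ is the set of points at the site $0$, it gives
\[
\sum_{n}\frac1{n!}\int\ao_B(G_\omega)z^\omega\,d\omega=Z(z')A(z).
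\]
By symmetry we may drop the factor $1/n!$ and integrate only over
$u_1<\cdots<u_n$, a set of volume $1/n!$. There $G_\omega=G_g$, where $g$
lists the sites of $\omega$. Now Lemma~\ref{lem:gain} gives~\eqref{eq:Rz}.
By~\eqref{eq:mayer}, $\log R(z)$ is the contribution of the clusters whose
least site in $\mathbb R$ is $0$. Each coefficient involves finitely many
sites, so we may set $z_p=t$ for all $p\geq0$.
\end{proof}

\section{A triangle inequality for clusters}
\label{sec:triangle}

In this section we consider any irreducible gas of dimension $d\geq1$. We
write $N(x)$ for the set of points in conflict with $x$, and $\mu_0$ for
the least measure of a cell. Every $N(x)$ contains a cell. Let $\rho$ be
the radius of convergence of $\ell$. Bounding $\varphi$ by the number of
spanning trees gives $[t^n]\ell\leq n^{n-2}C^n/n!$, so $\rho>0$. For a
bounded measurable set $W\subset\Omega$ and $0<t<\rho$,
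equation~\eqref{eq:mayer} reads
\begin{equation}
\label{eq:ZW}
Z_W:=Z(t1_W)=\exp\bigl(-\nu_t(\text{clusters contained in }W)\bigr)>0.
\end{equation}

\begin{lemma}
\label{lem:finite}
We have $\rho<\infty$ and $\ell(\rho)<\infty$. For any two cells $A$ and
$B$, the clusters which meet $A$ and avoid $B$ have finite
$\nu_\rho$-mass.
\end{lemma}
\begin{proof}
Assume first that $A$ and $B$ are adjacent, and take $t<\rho$ and
$W\supseteq A\cup B$. No free tuple meets both cells, so
\[
Z_{W\setminus A}+Z_{W\setminus B}-Z_{W\setminus(A\cup B)}=Z_W>0.
\]
Let $\alpha$ be the $\nu_t$-mass of the clusters in $W$ that meet $A$ and
avoid $B$, and define $\beta$ symmetrically. By~\eqref{eq:ZW} we get
$e^{-\alpha}+e^{-\beta}>1$. The clusters of size one show that
$\alpha,\beta\geq t\mu_0$. Hence $t\mu_0<\log2$, and
$\alpha\leq-\log(1-e^{-t\mu_0})$. Now let $W\uparrow\Omega$ and
$t\uparrow\rho$.

For arbitrary cells, add up these bounds along a path of cells from $A$ to
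$B$. Finally, a cluster whose least site is $0$ meets one of the cells at
$0$ and avoids a fixed cell at a smaller site. Thus $\ell(\rho)<\infty$.
\end{proof}

In particular \eqref{eq:mayer} converges absolutely whenever
$|z|\leq\rho$.

Let $n_y$ be the number of points of a cluster at the site $y$. By
translation invariance,
\[
P(t):=t\ell'(t)=\int n_0\,d\nu_t .
\]
Fix $0<t<\rho$ and distinct sites $y_1,y_2,y_3$. Multiply the activity $t$
at $y_j$ by $1-\varepsilon_j$, where $0\leq\varepsilon_j\leq1$. As
$W\uparrow\Omega$, the factor by which this changes $Z_W$ tends to
\begin{equation}
\label{eq:Y1}
Y(\varepsilon)=\exp\int\Bigl(1-\prod_j(1-\varepsilon_j)^{n_{y_j}}\Bigr)d\nu_t .
\end{equation}
Expanding the definition of $Z$ in the $\varepsilon_j$ and
using~\eqref{eq:ZW} gives a second formula,
\begin{equation}
\label{eq:Y2}
Y(\varepsilon)=\sum_{k\geq0}\frac{t^k}{k!}\int\varepsilon^\omega
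\exp\nu_t\Bigl(\text{clusters meeting }\bigcup_iN(\omega_i)\Bigr)\,d\omega .
\end{equation}
The integral is over the free $k$-tuples located at the three sites.

For $J\subseteq\{1,2,3\}$, let $Y_J$ be the coefficient of
$\varepsilon^J=\prod_{j\in J}\varepsilon_j$ in $Y$. Then $Y_{\{j\}}=P(t)$.
We define
\[
q_t(y_2-y_1)=Y_{\{1,2\}}/P(t).
\]
Differentiating~\eqref{eq:Y1} twice gives
\begin{equation}
\label{eq:cov}
0\leq\int n_0n_y\,d\nu_t=P(t)\bigl(P(t)-q_t(y)\bigr)\qquad(y\neq0).
\end{equation}

Let $h(J)$ be the exponential of the $\nu_t$-mass of the clusters meeting
some $y_j$ with $j\in J$. Suppose a tuple in~\eqref{eq:Y2} occupies exactly
the sites indexed by $J$. Then $\bigcup_iN(\omega_i)$ lies within a bounded
distance of these sites, and it contains a cell near each of them. By
Lemma~\ref{lem:finite}, the exponential in~\eqref{eq:Y2} lies between two
positive constant multiples of $h(J)$. Here and in the next display the
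constants depend only on the gas. Hence $Y_J=O(h(J))$, and by
Lemma~\ref{lem:finite} again, $q_t(y)$ is bounded in $t$ for each fixed
$y$. Call the sites \emph{distant} if points at different sites among them
never conflict. For distant sites we obtain
\begin{equation}
\label{eq:affine}
Y_J\asymp h(J),\qquad
Y(\varepsilon)=\bigl(1+O(\max_j\varepsilon_j)\bigr)\sum_JY_J\varepsilon^J .
\end{equation}

\begin{proposition}[Triangle inequality]
\label{prop:triangle}
For every $\eta>0$ there is a constant $C_\eta$ such that, for all
$t<\rho$ and all distant sites $y_1,y_2,y_3$,
\[
q_t(y_3-y_1)\leq(1+\eta)\bigl(q_t(y_2-y_1)+q_t(y_3-y_2)\bigr)+C_\eta .
\]
\end{proposition}
\begin{proof}
Write $q_{ij}=q_t(y_j-y_i)$. If the statement fails, then there is a
sequence of choices of $t$ and of the sites along which
$q=q_{13}\to\infty$ and $(1+\eta)(q_{12}+q_{23})\leq q$. We have $q\leq P$
by~\eqref{eq:cov}. The definition of $h$ gives
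$h(\{1,2,3\})h(\{2\})\leq h(\{1,2\})h(\{2,3\})$, and so
$Y_{\{1,2,3\}}=O(Pq^2)$. By~\eqref{eq:affine}, along a subsequence
$(q/P)\,Y(s_1/q,s_2/q,s_3/q)$ converges for all $s_j\geq0$ to $F=U+s_2V$,
where
\[
U=c+s_1+s_3+s_1s_3,\qquad V=1+\alpha s_1+\beta s_3+\gamma s_1s_3 .
\]
All coefficients are nonnegative, and $\alpha+\beta\leq1/(1+\eta)$. The
converging functions are power series with nonnegative coefficients, so
their derivatives converge as well. Since $\nu_t$ is a positive measure,
\eqref{eq:Y1} implies
\[
\partial_1\partial_3\log F\leq0\quad\text{and}\quad
\partial_1\partial_2\partial_3\log F\geq0\qquad\text{for }s_1,s_2,s_3>0.
\]

Let $s_2\to\infty$. The first inequality becomes
$\partial_1\partial_3\log V\leq0$, that is, $\gamma\leq\alpha\beta$. Since
\[
\partial_2\log F=\frac1{s_2+U/V}=\frac1{s_2}-\frac{U/V}{s_2^2}+O(s_2^{-3}),
\]
the second becomes $\partial_1\partial_3(U/V)\leq0$. Integrating this over
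the square $[0,s]^2$ gives
\[
\frac{c+2s+s^2}{(1+\alpha s)(1+\beta s)}\leq\frac{U(s,s)}{V(s,s)}
\leq\frac{c+s}{1+\alpha s}+\frac{c+s}{1+\beta s}.
\]
Clear the denominators of the outer terms and let $s\to\infty$. We get
$1\leq\alpha+\beta$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:linear}
For every $\eta>0$ we have $q_t(y)=O(|y|^{1+\eta})$, uniformly in $t<\rho$.
\end{corollary}
\begin{proof}
Let $q^*(L)$ be the supremum of $q_t(y)$ over $t<\rho$ and
$0<\|y\|_\infty\leq L$. It is finite. Apply
Proposition~\ref{prop:triangle} to $0$, $y$ and a site nearest to their
midpoint. These are distant for all but finitely many $y$. We get
$q^*(2L)\leq2(1+\eta)q^*(L)+O(1)$ for each $\eta>0$, and the claim follows
by iteration.
\end{proof}

\begin{theorem}
\label{thm:rank}
If $S$ has rank $d$ and $\rho$ is the radius of convergence of $R$, then
for every $\eta>0$
\[
\sum_{m\leq n}m\,\frac{r_m\rho^m}{m!}=O\bigl(n^{1/(d+1)+\eta}\bigr).
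\]
\end{theorem}
\begin{proof}
Since $\ell$ has nonnegative coefficients, $\ell$ and $R=e^\ell$ have the
same radius of convergence. We have $tP'(t)=\sum_y\int n_0n_y\,d\nu_t$. Put
$d'=d/(1+\eta)$. Once $P$ is large, Corollary~\ref{cor:linear} provides at
least $cP^{d'}$ sites with $q_t(y)\leq P/2$, for a constant $c>0$.
By~\eqref{eq:cov} we then have $tP'\geq cP^{2+d'}/2$. So the derivative of
$P^{-1-d'}$ is at most a negative constant. Integrating up to $\rho$ gives
$P(t)=O((\rho-t)^{-1/(1+d')})$, which also holds trivially if $P$ stays
bounded. By Lemma~\ref{lem:finite} the same bound applies to $tR'=RP$. Now
take $t=\rho(1-1/n)$.
\end{proof}

\section{Counting regions in the integral case}
\label{sec:integral}

Consider an irreducible gas of dimension one. Group the sites into
\emph{layers} of $M$ consecutive sites, with $M$ so large that conflicts
occur only within a layer or between neighboring layers. Taking the layers
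as new sites gives another irreducible gas, and multiplies $\ell$ by $M$.
From now on $X$, $\ell$ and $q_t$ refer to this grouped gas.

The \emph{span} of a cluster is the difference between its last and its
first layer. Let $\nu_t^0$ be the restriction of $\nu_t$ to the clusters
with first layer $0$. For complex $|t|\leq\rho$ it is a finite complex
measure. Put
\[
\Lambda(t)=e^{-\ell(t)},\qquad\sigma_L=\nu^0_\rho(\spn=L),
\]
and let $Z_L(t)$ be the value of $Z$ with activity $t$ on $L$ consecutive
layers. A cluster has $L-\min(L,\spn)$ translates in these layers, so
\begin{equation}
\label{eq:ZL}
Z_L(t)=\Lambda(t)^L\exp\int\min(L,\spn)\,d\nu^0_t .
\end{equation}
In particular $Z_{L+1}(t)/Z_L(t)\to\Lambda(t)$.

Equip the free tuples in one layer with the finite measure which is
$d\omega/k!$ on $k$-tuples. Let $\mathcal H$ be the space of symmetric
square integrable functions on them, with the bilinear pairing
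$\langle f,f'\rangle=\int ff'$. For a bounded function $z$ on $X$, put
$f_z(\omega)=z^\omega$. Thus $f_0$ is the indicator of the empty tuple. By
polarization, for each $c>0$ the vectors $f_z$ with $|z|\leq c$ span a
dense subspace. Define
\[
(T_zf)(\omega)=\int K(\omega,\omega')f_{-z}(\omega')f(\omega'),
\]
integrating over $\omega'$. Here $K=1$ if no point of $\omega$, placed in
layer $0$, conflicts with a point of $\omega'$, placed in layer $1$, and
$K=0$ otherwise. The operator $T_z$ is Hilbert--Schmidt, and $T_t$ is an
entire function of the constant $t$. For activities
$z^{(0)},\ldots,z^{(L)}$ on consecutive layers,
\begin{equation}
\label{eq:product}
Z(z)=\langle f_{-z^{(0)}},T_{z^{(1)}}\cdots T_{z^{(L)}}1\rangle
=\langle f_0,T_{z^{(0)}}\cdots T_{z^{(L)}}1\rangle .
\end{equation}

\begin{lemma}
\label{lem:kappa}
Let $|t|\leq\rho$. Then $\Lambda(t)$ is an eigenvalue of $T_t$ of largest
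modulus. There are an integer $\kappa(t)\geq0$ and a rank one operator
$Q_t$ with $\langle f_0,Q_t1\rangle\neq0$ such that, in norm,
\[
T_t^L=\Lambda(t)^LL^{\kappa(t)}(Q_t+o(1)).
\]
If $\kappa(t)=0$, then $\Lambda(t)$ is simple, all other eigenvalues have
smaller modulus, and $\ell$ is analytic at $t$.
\end{lemma}
\begin{proof}
We omit $t$ from the notation. For $|y|\leq\rho$ and $|z|\leq1$, the number
$\langle f_{-y},T^Lf_z\rangle$ is $Z$ with the activities
$y,t,\ldots,t,tz$ on the layers $0,\ldots,L$. Sort the clusters
in~\eqref{eq:mayer} according to which of the two end layers they meet.
This gives
\begin{equation}
\label{eq:factor}
\langle f_{-y},T^Lf_z\rangle
=Z_{L-1}\,\alpha_L(y)\,\beta_L(z)\,e^{O(\sigma_L)}.
\end{equation}
Since $\ell(\rho)<\infty$, the factors $\alpha_L(y)$ and $\beta_L(z)$ have
nonzero limits $\alpha(y)$ and $\beta(z)$, and $\sigma_L\to0$.

Let $\Pi$ be the Riesz projection for the eigenvalues of modulus at least
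$|\Lambda|$. It has finite rank, and $T^L=T^L\Pi+O(\theta^L)$ for some
$\theta<|\Lambda|$. The operators $T^L\Pi$ lie in a finite dimensional
space, whose points are separated by the matrix elements
in~\eqref{eq:factor}. As $|Z_L|^{1/L}\to|\Lambda|$, it follows that
$T^L/Z_{L-1}$ converges in norm. The limit $Q'$ has the matrix elements
$\alpha(y)\beta(z)$, so it has rank one and $\langle f_0,Q'1\rangle\neq0$.
Therefore the spectral radius of $T$ is $|\Lambda|$. Moreover
$Z_{L+1}/Z_L\to\Lambda$ implies $TQ'=\Lambda Q'$.

Let $\Pi_\Lambda$ be the Riesz projection of $\Lambda$. Since
$\Pi_\Lambda Q'=Q'$, we have $T^L=\Pi_\Lambda T^L+o(\|T^L\|)$. The operator
$\Lambda^{-L}\Pi_\Lambda T^L$ is a polynomial in $L$. Let $\kappa$ be its
degree and $Q$ its leading coefficient, which is a nonzero multiple of
$Q'$. This proves the displayed formula.

If $\kappa=0$, then $\Lambda^{-L}T^L$ tends to a rank one operator, so
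$\Lambda$ is simple and strictly dominant. Such an eigenvalue continues
analytically and stays dominant, so it agrees with $e^{-\ell}$ at the
nearby points of the disk.
\end{proof}

In the rest of the paper $T$, $Q$, $\Pi$ and $\Lambda$ without an argument
refer to $t=\rho$. We put $T'=-\rho\,\frac{d}{dt}T_t|_{t=\rho}$.

\begin{lemma}
\label{lem:critical}
We have $\kappa(\rho)=1$ and $\tr(QT')>0$. The projection $\Pi$ has rank
two, and $T$ acts on its range as a single Jordan block.
\end{lemma}
\begin{proof}
By Pringsheim's theorem $\ell$ is singular at $\rho$, so
$\kappa=\kappa(\rho)\geq1$. The exponential of the $\nu_\rho$-mass of the
clusters meeting layer $L$ and avoiding layer $0$ is
\[
\lim_{m\to\infty}\frac{Z_{L-1}Z_m}{Z_{L+m}}=\frac{Z_{L-1}}{\Lambda^L}
\asymp L^\kappa .
\]
By~\eqref{eq:affine} this is at most a constant times
$\sup_{t<\rho}q_t(L)$. Corollary~\ref{cor:linear} now gives $\kappa=1$.

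Next let $W$ consist of $2L+1$ layers. Multiply the activity of the middle
layer by $1-\varepsilon$, and differentiate at $\varepsilon=0$. We get
\[
\langle f_0,T^LT'T^L1\rangle=\rho\int Z_{W\setminus N(x)}\,dx,
\]
where $x$ ranges over the middle layer. By Lemma~\ref{lem:finite}, the
clusters meeting this layer and avoiding $N(x)$ have uniformly bounded
mass. Hence $Z_{W\setminus N(x)}\geq cZ_L^2$ for a constant $c>0$. Divide
by $Z_L^2=\langle f_0,T^L1\rangle^2$ and let $L\to\infty$. Since $Q$ has
rank one, the left hand side tends to $\tr(QT')/\langle f_0,Q1\rangle$. The
denominator is positive because $Z_L>0$. Thus $\tr(QT')>0$.

Finally, \eqref{eq:ZL} and $\kappa=1$ give
\[
L\sum_{j\geq2L}\sigma_j\leq\log\frac{Z_{2L}}{\Lambda^LZ_L}=O(1).
\]
So $\sigma_L=O(L^{-2})$ along an infinite sequence of values of $L$.
By~\eqref{eq:factor}, the determinant of the matrix elements of $T^L$
between two vectors $f_{-y}$ and two vectors $f_z$ is
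$O(Z_{L-1}^2\sigma_L)$. Along our sequence this is $O(\Lambda^{2L})$. Let
$A$ be the restriction of $T/\Lambda$ to the range of $\Pi$. The vectors
$\Pi f_z$ span this range, and the vectors $f_{-y}$ span its dual.
Therefore the exterior square of $A^L$ is bounded along the sequence.

All eigenvalues of $A$ have modulus one. As $\kappa=1$, all its Jordan
blocks have size at most two, and there is a block $Av=v$, $Av_1=v_1+v$. If
there were another block, with eigenvector $u$, then
$A^Lv_1\wedge A^Lu$ would have norm of order $L$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:aperiodic}
If $|t|\leq\rho$ and $t\neq\rho$, then $\kappa(t)=0$.
\end{lemma}
\begin{proof}
The span of a cluster is less than its size. So for $|t|<\rho$ the integral
in~\eqref{eq:ZL} is bounded, and $\kappa(t)=0$. Now let
$t=\rho e^{i\vartheta}\neq\rho$. By~\eqref{eq:ZL},
\begin{equation}
\label{eq:phase}
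L^{\kappa(t)-1}\asymp
\exp\Bigl(-\int\min(L,\spn)(1-\cos n\vartheta)\,d\nu_\rho^0\Bigr),
\end{equation}
where $n$ is the size of the cluster. Let $m_n$ be the integral of the span
with respect to $\nu_\rho^0$ over the clusters of size $n$. Since
$\kappa(\rho)=1$, we have $\sum_nm_n=\infty$.

The number $n\varphi(G_\omega)$ counts the acyclic orientations with exactly
one sink. Given one of them, with sink $x$, insert a point of $N(x)$ into
any of the $n+1$ positions of the tuple, and direct all new edges toward
it. The result has exactly one sink, its span is not smaller, and deleting
its sink reverses the operation. Hence
$(n+1)m_{n+1}\geq\rho\mu_0\,nm_n$. The larger of $1-\cos n\vartheta$ and
$1-\cos(n+1)\vartheta$ is bounded away from zero. It follows that
$\sum_nm_n(1-\cos n\vartheta)=\infty$. So \eqref{eq:phase} tends to zero,
and $\kappa(t)<1$.
\end{proof}

\begin{proposition}
\label{prop:sqrt}
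The function $\ell$ is admissible. For $t=\rho(1-\delta^2)$ near $\rho$,
the two eigenvalues of $T_t$ near $\Lambda$ are
$\Lambda(t)=\lambda(\delta)$ and $\lambda(-\delta)$, where $\lambda$ is
analytic and
\[
\lambda(\delta)=\Lambda\bigl(1+b\delta+O(\delta^2)\bigr),\qquad
b=\sqrt{\tr(QT')/\Lambda}>0 .
\]
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:kappa} and~\ref{lem:aperiodic}, only the point $\rho$
needs attention. Let $\Pi_t$ be the analytic continuation of $\Pi$. The sum
of the two eigenvalues is $\tr(T_t\Pi_t)$, and the square of their
difference is
\[
\Delta(t)=2\tr(T_t^2\Pi_t)-\tr(T_t\Pi_t)^2 .
\]
Both are analytic, and $\Delta(\rho)=0$. By Lemma~\ref{lem:critical} we
have $T\Pi=\Lambda(\Pi+Q)$. Using
$\frac d{dt}\tr(T_t^k\Pi_t)=k\tr(T_t^{k-1}\Pi_t\frac d{dt}T_t)$ we find
$-\rho\Delta'(\rho)=4\Lambda\tr(QT')$. Hence $\sqrt\Delta$ is an odd
analytic function of $\delta$ with leading term $2\Lambda b\delta$. For
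small $\delta>0$ the eigenvalue of largest modulus is $\lambda(\delta)$, so
it equals $\Lambda(t)$.
\end{proof}

We now return to arrangements. Multiplying $S$ by a positive number does not
change the regions up to dilation. So a set of rank one may be replaced by
a set which generates $\mathbb Z$.

\begin{theorem}
\label{thm:main}
Let $S$ be any finite set generating $\mathbb Z$. Then $R$ is admissible,
and $R(t)=R(\rho)(1-a\delta+O(\delta^2))$ for some $a>0$. Consequently
\[
r_n=\frac{aR(\rho)}{2\sqrt\pi}\,n^{-3/2}\rho^{-n}\,n!\,(1+O(1/n)).
\]
The proportion of the regions that have level $k$ tends to
$k\,R(\rho)^{-2}(1-1/R(\rho))^{k-1}$. In particular, the proportion of
bounded regions tends to $R(\rho)^{-2}$.
\end{theorem}
\begin{proof}
In terms of the grouped gas, Proposition~\ref{prop:gas} states that
$R=e^{\ell/M}$. Proposition~\ref{prop:sqrt} gives the expansion, with
$a=b/M$. Apply Theorem~\ref{thm:transfer} to $R$ and to~\eqref{eq:level}.
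\end{proof}

\begin{corollary}
\label{cor:iff}
There are positive constants $C$ and $\rho$ with
$r_n\sim Cn^{-3/2}\rho^{-n}n!$ if and only if the elements of $S$ are
commensurable.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. Conversely, under such a law $\rho$
is the radius of convergence of $R$, and the sum in Theorem~\ref{thm:rank}
has order $n^{1/2}$. This forces $d=1$.
\end{proof}

\begin{example}
For the Catalan arrangement, $S=\{-1,0,1\}$, we have $R=2/(1+\delta)$ with
$\rho=1/4$, so $a=1$. For the Shi arrangement, $S=\{0,1\}$, the equation
$R=e^{tR}$ gives $\rho=1/e$, $R(\rho)=e$ and $a=\sqrt2$. Here
Theorem~\ref{thm:main} agrees with the numbers $(n+1)^{n-1}$ of all regions
and $(n-1)^{n-1}$ of bounded regions.
\end{example}

\section{The gain vector of a random region}
\label{sec:shape}

Let $\mathbf e$ be the standard Brownian excursion on $[0,1]$, and let
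$U_1,U_2,\ldots$ be uniform on $[0,1]$, all independent.

\begin{theorem}
\label{thm:shape}
Let $S$ be any finite set generating $\mathbb Z$, and let $a$ be as in
Theorem~\ref{thm:main}. Let $g$ be the gain vector of a uniformly random
region of $\mathcal A_n^S$, and let $I_1,\ldots,I_k$ be independent uniform
elements of $\{1,\ldots,n\}$. Then, for each fixed $k$,
\[
\frac a{\sqrt{2n}}\,(g_{I_1},\ldots,g_{I_k})\longrightarrow
(\mathbf e(U_1),\ldots,\mathbf e(U_k))
\]
in distribution, and all mixed moments converge.
\end{theorem}

We will show that the limits of the moments do not depend on $S$, and then
compute them for the Catalan arrangement. For a list
$\mathbf j=(j_1,\ldots,j_k)$ of nonnegative integers with $k\geq1$, put
$|\mathbf j|=j_1+\cdots+j_k$ and
\[
E_{\mathbf j}(t)=\sum_n\frac{t^n}{n!}\sum_{\text{regions}}\
\prod_{m=1}^k\sum_{i=1}^ng_i^{\,j_m}.
\]

Layer $0$ consists of the sites $0,\ldots,M-1$. Let $v_t$ be the
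eigenvector of $T_t$ for $\Lambda(t)$, normalized by
$\langle f_0,v_t\rangle=1$. This is possible by Lemma~\ref{lem:kappa}. Near
$\rho$ it is a multiple of $(T_t-\lambda(-\delta))\Pi_t1$, which equals
$\Lambda Q1\neq0$ at $\delta=0$. So $v_t$ is an analytic function
\[
v(\delta)=v+\delta\dot v+O(\delta^2),
\]
and $v(-\delta)$ is the eigenvector for $\lambda(-\delta)$. Differentiation
gives $\langle f_0,\dot v\rangle=0$ and $(T-\Lambda)\dot v=b\Lambda v$.
Hence $v$ and $\dot v$ form a basis of the range of $\Pi$.

Suppose that $0<z_p<\rho$ for all $p\geq0$, and that $z_p=t$ on all layers
after the $L$th. Truncate $z$ far to the right and pass to the limit. Then
\eqref{eq:Rz}, \eqref{eq:product} and Lemma~\ref{lem:kappa} give
\begin{equation}
\label{eq:RV}
R(z)=\frac{\langle f_0,T_{z'^{(0)}}V\rangle}{\langle f_0,T_{z^{(0)}}V\rangle},
\qquad V=T_{z^{(1)}}\cdots T_{z^{(L)}}v_t .
\end{equation}
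The denominator is positive by~\eqref{eq:mayer}, since the clusters with
first layer in $\{0,\ldots,L\}$ have finite mass.

\begin{lemma}
\label{lem:moments}
Each function $E_{\mathbf j}$ is admissible.
\end{lemma}
\begin{proof}
Let $0<t<\rho$. Put $z_p=t\exp(\sum_ms_mp^{j_m})$ on the layers
$0,\ldots,L$, and $z_p=t$ afterwards. By monotone convergence,
$E_{\mathbf j}(t)$ is the limit as $L\to\infty$ of the coefficient of
$s_1\cdots s_k$ in $R(z)$. In~\eqref{eq:RV} we may replace $V$ by $V_1$,
where
\[
V_i=\frac{T_{z^{(i)}}V_{i+1}}{\langle f_0,T_{z^{(i)}}V_{i+1}\rangle},
\qquad V_i=v_t\ \text{ for }i>L .
\]
At $s=0$ the linearization of this recursion is the compact operator
\[
D_tu=\bigl(T_tu-\langle f_0,T_tu\rangle v_t\bigr)/\Lambda(t)
\]
on the hyperplane $\langle f_0,u\rangle=0$. It represents $T_t/\Lambda(t)$
modulo $v_t$. By Lemma~\ref{lem:aperiodic}, its spectral radius is less than
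one at all points $t\neq\rho$ of the closed disk. Near $\rho$ it is analytic
in $\delta$. Thus $(1-D_t)^{-1}$ is admissible.

Let $u_i$ be the coefficient of a nonconstant monomial in $s$ in $V_i$. It
satisfies $u_i=D_tu_{i+1}+w_i$. Here $w_i$ is a fixed polynomial expression
in $i$, $t$, $1/\Lambda(t)$, the operator $T_t$ and its derivatives, and the
coefficients of lower degree in $V_{i+1}$. Hence
$u_i=\sum_{m\geq0}D_t^mw_{i+m}$. By induction on the degree and dominated
convergence, $u_i$ is bounded by a polynomial in $i$ uniformly in $L$, and as
$L\to\infty$ it tends to a polynomial in $i$ with admissible coefficients.
Indeed, each sum $\sum_mm^jD_t^m$ is a polynomial in $(1-D_t)^{-1}$.
Substitute $V_1$ into~\eqref{eq:RV}. At $s=0$ the denominator is
$\Lambda(t)\neq0$, so the result is admissible.
\end{proof}

It remains to find the leading term of $E_{\mathbf j}$, and this may be done
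on the real axis. For small $\delta>0$, assign to each region of each
$\mathcal A_n^S$ the measure $\pi$ on $[0,\infty)$ which puts mass
$\delta^2$ at each of the points $b\delta\lfloor g_i/M\rfloor$. Since
$b=aM$, these points differ from $a\delta g_i$ by $O(\delta)$. Write $|\pi|$
for the total mass of $\pi$, $\pi(F)$ for the integral of $F$, and $\xi$ for
the largest point of the support. Let $\Theta_\delta$ be the measure giving
each region of $\mathcal A_n^S$, $n\geq1$, the weight
$\rho^n/(n!\,a\delta R(\rho))$.

\begin{lemma}
\label{lem:ode}
Let $F$ be a positive step function on $[0,\infty)$ with finitely many
steps, and let $y$ be a nonzero bounded $C^1$ solution of $y''=Fy$. Then, as
$\delta\to0$,
\begin{equation}
\label{eq:laplace}
\int(1-e^{-\pi(F)})\,d\Theta_\delta\longrightarrow-y'(0)/y(0).
\end{equation}
Moreover, for all $k\geq1$ and $m\geq0$,
\begin{equation}
\label{eq:tail}
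\int|\pi|^k(1+\xi)^me^{-|\pi|}\,d\Theta_\delta=O(1).
\end{equation}
\end{lemma}
\begin{proof}
The integral in~\eqref{eq:laplace} is $(R(\rho)-R(z))/(a\delta R(\rho))$,
where $z$ equals $\rho\exp(-\delta^2F(b\delta i))$ on layer $i$. We evaluate
the vector $V$ in~\eqref{eq:RV} using the norm
\[
\|f\|_\delta=|\langle f_0,f\rangle|
+\delta^{-1}\|f-\langle f_0,f\rangle v\| .
\]

A step of $F$ of height $c^2$ and finite length $x$ corresponds to
$L=x/(b\delta)+O(1)$ layers with activity $t=\rho(1-\delta_1^2)$, where
$\delta_1=c\delta+O(\delta^3)$. We have
\[
(T_t/\Lambda)^Lv(\pm\delta_1)=e^{\pm cx}(1+O(\delta))\,v(\pm\delta_1).
\]
If $\|f\|_\delta\leq1$, then $(1-\Pi_t)f=O(\delta)$, and $\Pi_tf$ is a
combination of $v(\delta_1)$ and $v(-\delta_1)$ with bounded coefficients.
The powers of $T_t/\Lambda$ are uniformly bounded on the kernel of $\Pi_t$.
So $(T_t/\Lambda)^L$ is bounded for $\|\cdot\|_\delta$, uniformly in
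$\delta$. Up to errors $O(\delta)$ in this norm, it therefore maps
\[
(\alpha+\beta)v+c\delta(\alpha-\beta)\dot v\quad\text{to}\quad
(\alpha e^{cx}+\beta e^{-cx})v+c\delta(\alpha e^{cx}-\beta e^{-cx})\dot v .
\]
This is how the vector $yv-\delta y'\dot v$ changes when a solution of
$y''=c^2y$ is followed a distance $x$ to the left. On the last, infinite
step we start with $v(\delta_1)$, which corresponds to the decaying
solution. This solution is positive on $[0,\infty)$. Hence $V$ is
proportional to $v+\delta\psi\dot v+O(\delta^2)$, where
$\psi=-y'(0)/y(0)$.

The activity on layer $0$ is $\rho+O(\delta^2)$. So \eqref{eq:RV} gives
$R(z)=c_0-c_1\delta\psi+O(\delta^2)$, with $c_0$ and $c_1$ independent of
$F$. Taking $F=1$ shows that $c_0=R(\rho)$ and $c_1=aR(\rho)$. This
proves~\eqref{eq:laplace}.

For~\eqref{eq:tail}, take $t=\rho e^{-\delta^2/2}=\rho(1-\delta_1^2)$. Since
$Q1\neq0$, the vector $\Pi1$ is not a multiple of $v$. Hence
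$\Pi_t1=\alpha v(\delta_1)+\beta v(-\delta_1)$ with
$|\alpha|\asymp1/\delta$ and $\beta/\alpha\to-1$. For a fixed
$\theta<\Lambda$ we get
\[
Z_L(t)=\alpha\lambda(\delta_1)^L+\beta\lambda(-\delta_1)^L+O(\theta^L).
\]
By \eqref{eq:mayer}, \eqref{eq:Rz} and~\eqref{eq:ZL}, the contribution to
$R(t)$ of the regions having a gain beyond layer $L$ is at most
\[
R(t)\,\nu_t^0(\spn>L)=R(t)\log\frac{Z_{L+1}(t)}{\lambda(\delta_1)Z_L(t)} .
\]
For $L\geq1/(2b\delta)$ this is $O(\delta e^{-c'\delta L})$ with $c'>0$. In
other words,
\[
\int_{\xi>x}e^{-|\pi|/2}\,d\Theta_\delta=O(e^{-c'x/b})\qquad\text{for }x\geq1 .
\]
This bounds the part of~\eqref{eq:tail} where $\xi>1$. For the rest, use
$|\pi|^ke^{-|\pi|}=O(1-e^{-|\pi|})$ and~\eqref{eq:laplace} with $F=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $F_1,\ldots,F_k$ be step functions of bounded support, and put
$F=1+\sum_ms_mF_m$. For small complex $s_m$, the left hand side
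of~\eqref{eq:laplace} is analytic and bounded uniformly in $\delta$. For
real $s_m$ it converges to a limit which does not depend on $S$. By Vitali's
theorem its derivatives converge too. Hence
\[
\int\prod_m\pi(F_m)\,e^{-|\pi|}\,d\Theta_\delta
\]
has a limit independent of $S$. For any $\eta>0$, the function $x^j$ may be
approximated by such a step function with an error at most
$\eta(1+x)^{j+1}$. So by~\eqref{eq:tail} the same conclusion holds for
$F_m=x^{j_m}$. The bound~\eqref{eq:tail} also allows us to replace
$b\delta\lfloor g_i/M\rfloor$ by $a\delta g_i$. We obtain
\[
\frac{a^{|\mathbf j|-1}\delta^{2k+|\mathbf j|-1}}{R(\rho)}\,
E_{\mathbf j}(\rho e^{-\delta^2})\longrightarrow c_{\mathbf j},
\]
where $c_{\mathbf j}$ is finite and independent of $S$. By
Lemma~\ref{lem:moments} we may apply Theorem~\ref{thm:transfer}. Dividing
$[t^n]E_{\mathbf j}$ by $n^kr_n/n!$ and using Theorem~\ref{thm:main}, we get
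\begin{equation}
\label{eq:limit}
\mathbb E\prod_{m=1}^k\Bigl(\frac{a\,g_{I_m}}{\sqrt n}\Bigr)^{j_m}
\longrightarrow\frac{2\sqrt\pi\,c_{\mathbf j}}{\Gamma(k+(|\mathbf j|-1)/2)}.
\end{equation}

Now take $S=\{-1,0,1\}$, where $a=1$. Here
$Z(z_0,z_1,\ldots)=Z(z_1,\ldots)-z_0Z(z_2,\ldots)$, and~\eqref{eq:Rz} becomes
\[
R(z_0,z_1,\ldots)=\frac1{1-z_0R(z_1,z_2,\ldots)}.
\]
This is the generating function of Dyck paths in which an up step starting
at height $p$ has weight $z_p$. So the multiset of gains has the same
distribution as the multiset of starting heights of the up steps in a
uniform Dyck path with $2n$ steps. Each up step is matched with a down step
ending at the height where the up step starts. By Kaigh's
theorem~\cite{Kaigh}, the path with time scaled by $2n$ and height by
$\sqrt{2n}$ converges in distribution to $\mathbf e$. This proves the
convergence in distribution for this particular $S$.

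All moments are bounded by~\eqref{eq:limit}, so the limits
in~\eqref{eq:limit} are the mixed moments of the variables
$\sqrt2\,\mathbf e(U_m)$. These variables have Gaussian tails, hence their
joint distribution is determined by its moments. Since~\eqref{eq:limit}
holds with the same limits for every $S$, the theorem follows.
\end{proof}

For sets of higher rank, Theorem~\ref{thm:rank} shows that the exponent
$\gamma$ in any law $r_n\asymp n^{-\gamma}\rho^{-n}n!$ is at least
$2-1/(d+1)$. For $d=2$ this bound is $5/3$. Through
Proposition~\ref{prop:gas}, the universality hypothesis of~\cite{LF}
suggests the true value.

\begin{conjecture}
If $S$ has rank two, then $r_n\sim Cn^{-11/6}\rho^{-n}n!$ for some positive
constants $C$ and $\rho$.
\end{conjecture}

\end{document}
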